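\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\Fbar{\overline{\mathbb{F}}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\GL{GL}

\begin{document}

\title[Undecidability of entropic and almost multilinear representability]
{A short proof that entropic and almost multilinear representability of
matroids are undecidable}
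\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhne and Yashfe proved that no algorithm recognizes entropic matroids, and
that no algorithm recognizes almost multilinear matroids. We give a short proof
of both theorems with a single construction. A group presentation and a word are
turned into a simplicial complex with exactly one empty triangle, and the
vertices and edges of this complex are the points of a rank three matroid. The
only undecidability results used are the theorems of Slobodskoi and Kharlampovich
on word problems. The theorem on almost multilinear matroids is obtained over
every fixed field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A linear representation of a matroid assigns a vector to each element, so that
rank becomes dimension. This article concerns two variants, in which the vectors
are replaced by random variables or by subspaces.

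\subsubsection{Entropic matroids}
We write $H$ for Shannon entropy and $X_A$ for the tuple $(X_e)_{e\in A}$.

\begin{prob}[Entropic representability]\leavevmode
\begin{description}
\item[Instance] A finite matroid $M=(E,r)$.
\item[Question] Is $M$ \emph{entropic}? That is, are there discrete random
variables $\{X_e\}_{e\in E}$ and $\lambda>0$ with $H(X_A)=\lambda\, r(A)$ for
every $A\subseteq E$?
\end{description}
\end{prob}

\begin{theorem}[K\"uhne--Yashfe \cite{KY22b}]\label{thm:entropic}
No algorithm decides entropic representability, even for matroids of rank three.
\end{theorem}

\subsubsection{Almost multilinear matroids}
An \emph{arrangement} for $M=(E,r)$ over a field $\F$ is a family
$\{W_e\}_{e\in E}$ of subspaces of a finite dimensional $\F$-vector space,
together with a positive integer $c$. We put $W_A=\sum_{e\in A}W_e$ and call
\[
\max_{A\subseteq E}\Bigl|r(A)-\frac1c\dim W_A\Bigr|
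\]
the \emph{error} of the arrangement. The matroid is \emph{multilinear} over $\F$
if it has an arrangement over $\F$ with error zero.

\begin{prob}[Almost multilinear representability]\leavevmode
\begin{description}
\item[Instance] A finite matroid $M$ and a field $\F$.
\item[Question] Is $M$ \emph{almost multilinear} over $\F$? That is, does it
have arrangements over $\F$ with arbitrarily small error?
\end{description}
\end{prob}

\begin{theorem}\label{thm:almost}
For every fixed field $\F$, no algorithm decides almost multilinear
representability over $\F$, even for matroids of rank three.
\end{theorem}

This is the second main theorem of \cite{KY22b}, where the argument is given in
characteristic zero.

\subsection{Conditional independence implications}
The statement $(A\perp B\mid C)$ asserts that $X_A$ and $X_B$ are conditionally
independent given $X_C$. The sets $A,B,C$ may overlap. Our proof of
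Theorem~\ref{thm:entropic} also gives the following result of Li \cite{Li23},
which was obtained independently in \cite{KY22b}.

\begin{coro}\label{cor:cii}
No algorithm decides whether a finite set of conditional independence statements
implies another such statement for all families of discrete random variables.
\end{coro}

\subsection{Related work}
The plan of reducing from word problems is that of K\"uhne and Yashfe
\cite{KY22b}, who had earlier treated multilinear matroids in \cite{KY22a}. Two
further ideas come from \cite{KY22b}. One is to obtain a group action by
composing the maps that three-point lines determine. The other is that the
commutator of a fixed point free permutation matrix with a suitable matrix fixes
no nonzero vector. The uniformity argument in Section~\ref{sec:prob} goes back to
Mat\'u\v{s}; see \cite{Mat99}.

We replace the partial Dowling geometries of \cite{KY22b} by a configuration
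known from incidence geometry. It has a point for each vertex and each edge of a
triangulation, and a Menelaus line for each face. It is used to prove incidence
theorems by Richter-Gebert \cite{RG06} and by Fomin and Pylyavskyy \cite{FP23}.
Pylyavskyy and Skopenkov \cite{PS25} consider simplicial complexes with a marked
face, and Izosimov \cite{Izo26} considers surfaces and division rings. The
subspaces in Section~\ref{sec:arr} are a block version of the usual
representation of Zaslavsky's frame matroids \cite{Zas91}, followed by a standard
generic truncation. For the link between frame matroids and fundamental groups
see \cite{DFP14}. Our contribution is to show that these tools remove the main
difficulty in \cite{KY22b}.

Chen, Li and Wang \cite{CLW26} give another encoding of group equations by a
single rank three matroid, which they realize starting from solutions in division
rings. Yashfe \cite{Yas25} builds on \cite{KY22b} to prove undecidability for
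almost entropic matroids. We do not treat that class.

\subsection{Methods and structure of the article}
In a partial Dowling geometry all generators of a group lie on the same three
lines. A matrix representation $\rho$ of the group yields a matroid only if
$\rho(u)-I$ is zero or invertible for \emph{every} product $u$ of three
generators. The scrambling and augmentation constructions of
\cite[Section~6]{KY22b}, with their long case analyses, serve to arrange this.

We spread the presentation over a simplicial complex instead. In rank three only
triples of elements matter, and a triple sees the group only if it is the edge
set of a triangle. All triangles but one bound faces, so only \emph{one} matrix
has to be made invertible. A commutator achieves this. The same matroid then
works in the exact and the approximate setting, and we need neither a family of
auxiliary matroids nor an amplification theorem for approximate representations.

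Section~\ref{sec:prelim} lists the facts we quote, and Section~\ref{sec:matroid}
constructs the matroid. Section~\ref{sec:prob} passes from random variables to
permutations, and Section~\ref{sec:arr} from permutations to arrangements.
Theorem~\ref{thm:entropic} and Corollary~\ref{cor:cii} are deduced in
Section~\ref{sec:entropic}, and Theorem~\ref{thm:almost} in
Section~\ref{sec:almost}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Word problems}
Throughout, $G=\langle S\mid R\rangle$ is a finitely presented group whose
relators are nonempty and cyclically reduced, and $w$ is a nonempty reduced word
in the free group $F_S$. We say that $w$ \emph{survives in a finite quotient} if
some homomorphism from $G$ to a finite group is nontrivial on $w$. We write
$[w,z]=wzw^{-1}z^{-1}$.

\begin{theorem}[Slobodskoi \cite{Slo81}; see {\cite[Theorem~2.1]{BW15}}]
\label{thm:slo}
There is a finitely presented group for which no algorithm decides whether a
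given word survives in a finite quotient.
\end{theorem}

\begin{theorem}[Kharlampovich \cite{Kha81}]\label{thm:kha}
There is a finitely presented solvable group whose word problem is undecidable.
\end{theorem}

\subsection{Permutation models}
\begin{defn}
Let $\varepsilon\ge0$. An \emph{$\varepsilon$-model} is an action of $F_S$ on a
nonempty finite set $\Phi$ in which each relator moves at most
$\varepsilon|\Phi|$ points and $w$ fixes at most $\varepsilon|\Phi|$ points.
\end{defn}

Part (b) below is the usual proof that amenable groups are sofic.

\begin{lemm}\label{lem:model}
\leavevmode
\begin{enumerate}[(a)]
\item If $w$ survives in a finite quotient, there is a $0$-model.
\item If $G$ is solvable and $w\ne1$ in $G$, there is an $\varepsilon$-model for
every $\varepsilon>0$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (a), let $F_S$ act on the finite quotient by left multiplication.

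For (b), let $B\subseteq G$ be the set of elements represented by suffixes of $w$
or of relators. Solvable groups are amenable, so they satisfy F{\o}lner's
condition \cite[Chapter~4]{CC10}: there is a nonempty finite $\Phi\subseteq G$
such that $Bx\subseteq\Phi$ for all but at most $\varepsilon|\Phi|$ points
$x\in\Phi$. For each $s\in S$, extend the partial bijection $x\mapsto sx$ of
$\Phi$ to a permutation. On a point $x\in\Phi$ with $Bx\subseteq\Phi$, the word
$w$ and the relators act by left multiplication in $G$. So $w$ moves $x$ and the
relators fix it.
\end{proof}

\subsection{Edge paths}\label{sec:paths}
Let $K$ be a finite connected simplicial complex. A \emph{triangle} of $K$ is a
cycle of length three in its graph. A triangle is a \emph{face} if it spans a
$2$-simplex, and is \emph{empty} otherwise. Two closed edge paths at a vertex are
homotopic exactly when they differ by finitely many insertions and deletions of
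loops $iji$, with $ij$ an edge, and $ijki$, with $ijk$ a face
\cite[Section~3.6]{Spa66}.

Suppose that each vertex $i$ carries a set $Y_i$ and each oriented edge $ij$ a
map $g_{ij}\colon Y_j\to Y_i$, and that
\begin{equation}\label{eq:flat}
g_{ij}g_{ji}=\id\ \text{ for all edges }ij,\qquad
g_{ij}g_{jk}g_{ki}=\id\ \text{ for all faces }ijk,
\end{equation}
with the vertices taken in any order. Then composing the maps along closed paths
at $i$ defines a homomorphism $\pi_1(K,i)\to\Sym(Y_i)$.

\section{The matroid of a presentation and a word}\label{sec:matroid}

\subsection{A complex with one empty triangle}
\begin{lemm}\label{lem:complex}
From $\langle S\mid R\rangle$ and $w$ one can compute a finite connected
simplicial complex $K$ with exactly one empty triangle, say $123$, such that some
isomorphism $\pi_1(K,1)\cong G*\langle z\rangle$ takes the loop $\tau=1231$ to
$[w,z]$.
\end{lemm}
\begin{proof}
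We triangulate the presentation complex of
\[
\bigl\langle S\cup\{z,t\}\bigm| R\cup\{t^{-1}[w,z]\}\bigr\rangle
\cong G*\langle z\rangle .
\]
Start with a bouquet of cycles at a vertex $1$: the cycle $1231$ for $t$, and a
cycle of length four for every other generator. Each relator spells a closed path
$(p_h)_{h\in\Z/m}$ in the bouquet, with $m\ge4$. As the relator is cyclically
reduced, any three consecutive vertices $p_{h-1},p_h,p_{h+1}$ are distinct.
Attach a disk along this path, using new vertices $o$ and $q_h$ and the faces
\[
p_h\,p_{h+1}\,q_h,\qquad p_h\,q_{h-1}\,q_h,\qquad o\,q_{h-1}\,q_h
\qquad(h\in\Z/m).
\]
Doing so for every relator gives $K$. It has the stated fundamental group, and
$\tau$ represents $t=[w,z]$.

The only triangle in the bouquet is $123$, and it is empty. Any other triangle
contains some $q_h$. The five faces at $q_h$ join its neighbors into the cycle
\[
p_h,\ p_{h+1},\ q_{h+1},\ o,\ q_{h-1}.
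\]
This cycle has no chord. Indeed, $o$ has no neighbor in the bouquet; $q_{h-1}$
and $q_{h+1}$ are not adjacent since $m\ge4$; and neither $p_hq_{h+1}$ nor
$p_{h+1}q_{h-1}$ is an edge, since three consecutive vertices of the path are
distinct. Hence every triangle through $q_h$ is a face.
\end{proof}

\subsection{The matroid}
Let $E$ be the set of all vertices and edges of $K$. A triple in $E$ is
\emph{special} if it has the form
\[
\{i,j,ij\}\ \text{ for an edge }ij,\qquad\text{or}\qquad
\{ij,jk,ki\}\ \text{ for a triangle }ijk.
\]
Two distinct special triples share at most one element. In particular, every set
of four elements contains a triple that is not special.

\begin{defn}
The \emph{lines} are the special triples other than $\{12,23,31\}$. The matroid
$M=(E,r)$ is given by $r(A)=2$ if $A$ is a line, and $r(A)=\min(|A|,3)$
otherwise.
\end{defn}

Since two lines share at most one element, $M$ is a simple matroid of rank three
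\cite[Proposition~1.5.6]{Oxl11}. It is computable from $\langle S\mid R\rangle$
and $w$. We keep the notation $K,\tau,M$ from now on.

\section{Entropic representations}\label{sec:prob}

Discrete random variables with $H(X_A)=\lambda\,r(A)$ for all $A$, where
$\lambda>0$, are nonconstant and have the following two properties.
\begin{enumerate}
\item[(I)] If $A$ is independent in $M$, the variables $\{X_e\}_{e\in A}$ are
independent.
\item[(D)] If $A$ spans $e$ in $M$, then $X_e$ is almost surely a function of
$X_A$.
\end{enumerate}

\begin{prop}\label{prop:prob}
If discrete random variables $\{X_e\}_{e\in E}$ satisfy \textup{(I)} and
\textup{(D)}, and $X_1$ is not almost surely constant, then $w$ survives in a
finite quotient.
\end{prop}
\begin{proof}
Take the support of the joint distribution as the set $\Omega$ of outcomes, and
let $\Omega_e=X_e(\Omega)$. Two outcomes \emph{agree at $e$} if $X_e$ has the
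same value on both. By (I), some outcome takes any prescribed values on an
independent set. By (D), outcomes that agree on $A$ agree at every element
spanned by $A$.

\emph{Step 1: $\Omega_1$ is finite.} Let $\alpha\in\Omega_1$ and
$\beta\in\Omega_2$, and let $\gamma$ be the value of $X_{12}$ at an outcome with
$X_1=\alpha$ and $X_2=\beta$. By (D), the events $\{X_1=\alpha,\ X_{12}=\gamma\}$
and $\{X_2=\beta,\ X_{12}=\gamma\}$ coincide. By (I), we get
$P(X_1=\alpha)=P(X_2=\beta)$. So all $\alpha\in\Omega_1$ have the same positive
probability.

\emph{Step 2: an action of $\pi_1(K,1)$ on $\Omega_1$.} Fix $\omega\in\Omega$.
For an oriented edge $ij$ define $g_{ij}\colon\Omega_j\to\Omega_i$ by
\[
g_{ij}(X_j(\eta))=X_i(\eta)\qquad
\text{whenever $\eta$ agrees with $\omega$ at $ij$.}
\]
This is defined everywhere because $\{j,ij\}$ is independent, and is unambiguous
because $\{j,ij\}$ spans $i$. Clearly $g_{ij}g_{ji}=\id$. Let $ijk$ be a face and
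$\alpha\in\Omega_i$. Since $\{i,ij,jk\}$ is independent, some $\eta$ has
$X_i(\eta)=\alpha$ and agrees with $\omega$ at $ij$ and $jk$. Since
$\{ij,jk,ki\}$ is a line, they also agree at $ki$. Thus $g_{ki}$, $g_{jk}$,
$g_{ij}$ successively send $\alpha$ to $X_k(\eta)$, $X_j(\eta)$,
$X_i(\eta)=\alpha$. This proves \eqref{eq:flat}, and we obtain a homomorphism
$G*\langle z\rangle\to\Sym(\Omega_1)$ that takes $[w,z]$ to $g_{12}g_{23}g_{31}$.

\emph{Step 3: $g_{12}g_{23}g_{31}$ has at most one fixed point.} Let $\alpha_1$
be fixed, and put $\alpha_3=g_{31}(\alpha_1)$ and $\alpha_2=g_{23}(\alpha_3)$, so
that $\alpha_1=g_{12}(\alpha_2)$. Since $\{1,2,3\}$ is independent, some $\eta$
has $X_i(\eta)=\alpha_i$ for $i=1,2,3$. By the definition of $g_{12}$, some
outcome agrees with $\eta$ at $1$ and $2$, and with $\omega$ at $12$. As
$\{1,2\}$ spans $12$, it follows that $\eta$ agrees with $\omega$ at $12$. The
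same holds at $23$ and $31$. But $\{12,23,31\}$ is a basis of $M$, so
$\alpha_1=X_1(\eta)=X_1(\omega)$.

Since $|\Omega_1|\ge2$, the commutator $[w,z]$ acts nontrivially on the finite
set $\Omega_1$. Hence so does $w$.
\end{proof}

\section{Arrangements from permutation models}\label{sec:arr}

Let $\F$ be any field, with algebraic closure $\Fbar$.

\begin{lemm}\label{lem:arr}
Let $\delta\ge0$, and let matrices $g_{ij}=g_{ji}^{-1}\in\GL_n(\Fbar)$ be given
for the oriented edges of $K$. Suppose that
\[
\rk(g_{ij}g_{jk}g_{ki}-I)\le\delta n\ \text{ for all faces }ijk,\qquad
\rk(g_{12}g_{23}g_{31}-I)\ge(1-\delta)n.
\]
Then $M$ has an arrangement over $\F$ with error at most $\delta$.
\end{lemm}
\begin{proof}
Let $U$ be a direct sum of copies of $\Fbar^{\,n}$, one for each vertex $i$, with
inclusions $\iota_i$. Consider the $n$-dimensional subspaces
\[
U_i=\{\iota_i(x): x\in\Fbar^{\,n}\},\qquad
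U_{ij}=\{\iota_i(g_{ij}x)-\iota_j(x): x\in\Fbar^{\,n}\}=U_{ji}.
\]
For the special triples we have
\begin{equation}\label{eq:dims}
\dim U_{\{i,j,ij\}}=2n,\qquad
\dim U_{\{ij,jk,ki\}}=2n+\rk(g_{ij}g_{jk}g_{ki}-I).
\end{equation}
The first formula is clear. For the second, the vectors of $U_{ij},U_{jk},U_{ki}$
with parameters $x_j,x_k,x_i$ sum to zero exactly when $x_i=g_{ij}x_j$,
$x_j=g_{jk}x_k$ and $x_k=g_{ki}x_i$. The solutions correspond to the fixed
vectors of $g_{ij}g_{jk}g_{ki}$.

We claim that $\dim U_A=n|A|$ for every other set $A$ with $|A|\le3$. If not,
there are a nonempty $B\subseteq A$ and nonzero vectors $u_e\in U_e$, for
$e\in B$, with sum zero. View each $e$ as a set of one or two vertices. The
nonzero components of $u_e$ are exactly those at the vertices of $e$. So a vertex
that lies in one member of $B$ lies in at least two. Therefore $B$ consists of an
edge $ij$, another member containing $i$, and a third containing $j$. For the
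same reason these last two are either $i$ and $j$, or $ik$ and $jk$ for some $k$.
Then $A=B$ is special, a contradiction. The claim also gives $\dim U_A\ge3n$
whenever $|A|\ge4$.

Now choose a linear map $\pi\colon U\to\Fbar^{\,3n}$ such that
\[
\dim\pi(U_A)=\min(\dim U_A,3n)\qquad\text{for all }A\subseteq E.
\]
Such a map exists: each of these finitely many conditions defines a nonempty
Zariski open set of linear maps, and $\Fbar$ is infinite. Put $W_e=\pi(U_e)$.
Then $\dim W_A=n\,r(A)$ unless $A$ is the edge set of a triangle. In that case
$|\dim W_A-n\,r(A)|\le\delta n$ by \eqref{eq:dims} and the hypothesis.

Finally, choose bases of the $W_e$. Their coordinates lie in an extension $L$ of
$\F$ of finite degree $d$. Replace each $W_e$ by the $L$-span of its basis,
regarded as an $\F$-subspace of $L^{3n}$. This multiplies every $\dim W_A$ by
$d$, so we may take $c=dn$.
\end{proof}

\begin{prop}\label{prop:arr}
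There is a number $N$, depending only on the presentation and on $w$, with the
following property. If there is an $\varepsilon$-model, then $M$ has an
arrangement over $\F$ with error at most $N\varepsilon$.
\end{prop}
\begin{proof}
Choose a spanning tree of $K$ that contains $23$ and $31$. Each oriented edge
$ij$, closed up through the tree, gives an element of
$\pi_1(K,1)\cong G*\langle z\rangle$. Represent it by a word
$\ell_{ij}\in F_{S\cup\{z\}}$, in such a way that $\ell_{ji}=\ell_{ij}^{-1}$,
$\ell_{12}=[w,z]$ and $\ell_{23}=\ell_{31}=1$. For a face $ijk$, the word
$\ell_{ij}\ell_{jk}\ell_{ki}$ is trivial in $G*\langle z\rangle$, so it is a
product of conjugates of elements of $R\cup R^{-1}$. Let $N\ge1$ bound the number
of factors needed, over all faces.

Given an $\varepsilon$-model on a set $\Phi$ of size $n$, define
$\rho\colon F_{S\cup\{z\}}\to\GL_n(\Fbar)$ as follows. Each $s\in S$ goes to its
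permutation matrix, and $z$ goes to a diagonal matrix with distinct nonzero
entries $d_x$, $x\in\Phi$. Put $g_{ij}=\rho(\ell_{ij})$.

The function $g\mapsto\rk(g-I)$ is invariant under conjugation and inversion, and
is subadditive because $gg'-I=g(g'-I)+(g-I)$. Its value on the image of a relator
is at most $\varepsilon n$. Hence $\rk(g_{ij}g_{jk}g_{ki}-I)\le N\varepsilon n$
for all faces.

The matrix $g_{12}g_{23}g_{31}=\rho([w,z])$ is diagonal, with entries
$d_{w^{-1}x}/d_x$. Such an entry equals $1$ only if $w$ fixes $x$. Hence
$\rk(g_{12}g_{23}g_{31}-I)\ge(1-\varepsilon)n$, and Lemma~\ref{lem:arr} applies
with $\delta=N\varepsilon$.
\end{proof}

\section{Undecidability of entropic representability}\label{sec:entropic}

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}[(i)]
\item The word $w$ survives in a finite quotient of $G$.
\item The matroid $M$ is multilinear over every field.
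\item The matroid $M$ is entropic.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:model}(a) and Proposition~\ref{prop:arr} with $\varepsilon=0$ show
that (i) implies (ii). Assume (ii), and take an arrangement over $\F_2$ with
error zero. Let $X_e$ be the restriction to $W_e$ of a single uniformly random
linear functional on the ambient space. The tuple $X_A$ carries the same
information as the restriction to $W_A$, which is uniform on the dual of $W_A$.
So $H(X_A)=\dim W_A=c\,r(A)$ in bits, which gives (iii). Finally, (iii) implies
(i) by Proposition~\ref{prop:prob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
Let $G$ be the group of Theorem~\ref{thm:slo}. Since $M$ is computable from $w$,
an algorithm recognizing entropic matroids of rank three would, by
Theorem~\ref{thm:equiv}, decide which words survive in a finite quotient.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cii}]
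For discrete variables, $(e\perp e\mid A)$ says that $X_e$ is almost surely a
function of $X_A$. So (I) and (D) form a finite set of conditional independence
statements, computable from $w$. By Proposition~\ref{prop:prob} and
Theorem~\ref{thm:equiv}, they fail to imply $(1\perp1\mid\emptyset)$ exactly when
$w$ survives in a finite quotient. Apply Theorem~\ref{thm:slo}.
\end{proof}

\section{Almost multilinear matroids}\label{sec:almost}

\subsection{Arrangements with small error}
The next proposition is a linear version of Proposition~\ref{prop:prob}.

\begin{prop}\label{prop:almost}
If $M$ is almost multilinear over some field, then $w\ne1$ in $G$.
\end{prop}
\begin{proof}
Take a sequence of arrangements whose errors tend to zero. We omit the index of
the sequence, so that $\dim W_A=c\,r(A)+o(c)$ for all $A$. Call a subspace
\emph{small} if its dimension is $o(c)$. By the dimension formula,
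\begin{equation}\label{eq:small}
W_A\cap W_B\text{ is small whenever }r(A)+r(B)=r(A\cup B).
\end{equation}
Say that a statement holds for \emph{almost all} vectors of a space if it holds
on a subspace of codimension $o(c)$. Subspaces of codimension $o(c)$ are closed
under finite intersections and under linear preimages. Also, a linear map that
sends almost all vectors into a small subspace vanishes on almost all vectors.
Write $f\approx f'$ if the linear maps $f$ and $f'$ agree on almost all vectors,
that is, if $\rk(f-f')=o(c)$. This equivalence relation is compatible with
composition.

Let $ij$ be an oriented edge. Since $\{i,ij\}$ spans $j$, the subspace
$W_j\cap(W_i+W_{ij})$ has codimension $o(c)$ in $W_j$. Send each vector $x$ of a
basis of this subspace to an element of $W_i\cap(x+W_{ij})$, and extend to a
linear map $g_{ij}\colon W_j\to W_i$. Then
\begin{equation}\label{eq:move}
g_{ij}x-x\in W_{ij}\qquad\text{for almost all }x\in W_j.
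\end{equation}
Applying \eqref{eq:move} two or three times shows that, for almost all
$x\in W_i$,
\[
g_{ij}g_{ji}x-x\in W_i\cap W_{ij},\qquad
g_{ij}g_{jk}g_{ki}x-x\in W_i\cap W_{\{ij,jk,ki\}},
\]
where $ijk$ is any face. Both intersections are small by \eqref{eq:small}. So
\eqref{eq:flat} holds with $\approx$ in place of equality.

Suppose that $w=1$ in $G$. Then $\tau$ is null-homotopic, so a fixed finite
sequence of the moves of Section~\ref{sec:paths} reduces it to the constant path.
Hence $g_{12}g_{23}g_{31}\approx\id$. For $x\in W_1$ put $y=g_{31}x$ and
$y'=g_{23}y$. For almost all $x$ we have $g_{12}y'=x$, and then \eqref{eq:move}
gives
\[
y-x\in W_{31},\qquad y'-y\in W_{23},\qquad x-y'\in W_{12}.
\]
Thus $y-x\in W_{31}\cap W_{\{12,23\}}$ for almost all $x$. This space is small
because $\{12,23,31\}$ is independent. So $x=y\in W_1\cap W_3$ for almost all
$x\in W_1$. This is impossible, since $W_1\cap W_3$ is small and
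$\dim W_1=c+o(c)$.
\end{proof}

\subsection{Undecidability of almost multilinear representability}
\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $G$ be the solvable group of Theorem~\ref{thm:kha}. If $w\ne1$ in $G$, then
$M$ is almost multilinear over every field, by Lemma~\ref{lem:model}(b) and
Proposition~\ref{prop:arr}. If $w=1$ in $G$, then $M$ is almost multilinear over
no field, by Proposition~\ref{prop:almost}. Since $M$ is computable from $w$, an
algorithm recognizing the rank three matroids that are almost multilinear over
$\F$ would solve the word problem of $G$.
\end{proof}

\end{document}
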